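\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\CF{\mathcal F}
\def\CG{\mathcal G}
\def\CL{\mathcal L}
\def\CS{\mathcal S}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\Frob{\mathrm{Frob}}
\def\Tr{\mathrm{Tr}}

\title{ON A HYPERGEOMETRIC RANK TWO ATTRACTOR POINT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"onisch, Klemm, Scheidegger and Zagier predicted, on numerical grounds,
that the mirror family of the intersection of two cubics in $\PP^5$ has a
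rank two attractor point at $z=-1/5832$, whose $L$-function is a product of
two modular $L$-functions of level 54. We prove this. The splitting of the
middle cohomology is induced by an explicit map of degree four defined
over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of a rigid Calabi--Yau threefold $W$ over $\Q$ is governed by
a single modular form. The space $H^3(W)$ has dimension 2 and Hodge types
$(3,0)$, $(0,3)$, and it follows from Serre's modularity conjecture, now a
theorem, that
\[
L(H^3(W),s)=L(f,s)
\]
for a newform $f$ of weight 4; see \cite{GY}.

Much less is known when $W$ moves in a family. In the simplest case
$H^3(W)$ has dimension 4 and Hodge numbers $(1,1,1,1)$, and it is irreducible
for a very general member. The special members at which it splits were singled
out by Moore \cite{Moo} in his study of supersymmetric black holes.

\begin{defn}
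A smooth Calabi--Yau threefold $W$ is a \emph{rank two attractor} if the
subspace $H^{3,0}\oplus H^{0,3}$ of $H^3(W,\C)$ is defined over $\Q$.
\end{defn}

For a rank two attractor over $\Q$ with $b_3=4$, one expects a factorization
\begin{equation}\label{e:fact}
L(H^3(W),s)=L(f,s)\,L(g,s-1)
\end{equation}
with newforms $f$ and $g$ of weights 4 and 2. Candelas, de la Ossa, Elmi and
van Straten \cite{COES} used this expectation to locate attractor points, by
looking for parameters at which the Frobenius polynomials keep factoring. They
found three such points in a family studied by Hulek and Verrill \cite{HV}.
Dummigan \cite{Dum} has since proved the modularity of the rational one, using
elliptic ruled surfaces on the threefold. Examples in other families are
collected in \cite{BEKK}.

The most studied one-parameter families are the fourteen hypergeometric ones,
which include the mirror of the quintic. B\"onisch, Klemm, Scheidegger and
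Zagier \cite{BKSZ} examined these and found two candidates. One lies in the
family which is mirror to the intersection of two cubics in $\PP^5$,
constructed by Libgober and Teitelbaum \cite{LT}. Its members are birational
to the threefolds
\begin{equation}\label{e:U}
U_t:\quad u_1+u_2+u_3=v_1+v_2+v_3=1,\qquad
u_1u_2u_3v_1v_2v_3=z=\frac{t}{3^6},
\end{equation}
and its fundamental period is
\begin{equation}\label{e:period}
\sum_{n\ge0}\Big(\frac{(3n)!}{n!^3}\Big)^2z^n
={}_4F_3\Big(\tfrac13,\tfrac13,\tfrac23,\tfrac23;1,1,1;t\Big).
\end{equation}

\begin{conj}[\cite{BKSZ}]\label{conj}
The smooth fibre at $z=-1/(2^33^6)$, that is, at $t=-1/8$, is a rank two
attractor, and \eqref{e:fact} holds for it with newforms of level $54$.
\end{conj}

The evidence in \cite{BKSZ} consists of Frobenius polynomials and numerical
values of periods, and to our knowledge no proof has been given. The
differential equation of \eqref{e:period} offers no visible reason for a
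splitting, since $t=-1/8$ is an ordinary point of it.

We prove Conjecture \ref{conj}. To avoid choosing a resolution, we call a
\emph{mirror family} any smooth projective family of threefolds $W_t$ with
$b_3=4$ over an open subscheme of $\PP^1_\Q\smallsetminus\{0,1,\infty\}$
containing $-1/8$, whose generic fibre is birational to \eqref{e:U} over
$\Q(t)$.

\begin{theorem}\label{main}
Let $W$ be the fibre at $t=-1/8$ of a mirror family. Let $E$ be the elliptic
curve $Y^2+3XY+9Y=X^3$, of conductor $54$.
\begin{itemize}
\item[(1)] There is a decomposition of rational Hodge structures
\[
H^3(W,\Q)=M^+\oplus M^-,
\]
where $M^+$ has types $(3,0)$, $(0,3)$ and $M^-$ has types $(2,1)$, $(1,2)$.
In particular $W$ is a rank two attractor.
\item[(2)] The Hodge structure $M^-$ is isomorphic to $H^1(E,\Q)(-1)$.
\item[(3)] For every prime $l$, the subspaces $M^\pm\otimes\Q_l$ of
$H^3(W_{\overline\Q},\Q_l)$ are stable under $\Gal(\overline\Q/\Q)$. They are
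isomorphic to $\rho_{f,l}$ and $\rho_{g,l}(-1)$, respectively, where
\begin{align*}
f&=q+2q^2+4q^4+3q^5+29q^7+8q^8+6q^{10}-57q^{11}+20q^{13}+\cdots,\\
g&=q-q^2+q^4+3q^5-q^7-q^8-3q^{10}-3q^{11}-4q^{13}+\cdots
\end{align*}
are newforms for $\Gamma_0(54)$ of weights $4$ and $2$, and $g$ is the newform
of $E$. In particular \eqref{e:fact} holds.
\end{itemize}
\end{theorem}

\noindent Here $\Frob_p$ always denotes a geometric Frobenius element, and
$\rho_{f,l}$, $\rho_{g,l}$ are normalized so that their traces at $\Frob_p$
are the $p$th Fourier coefficients.

The proof runs as follows. The threefold $U_t$ is birational to a fibre product
of two copies of the universal elliptic curve for $\Gamma_1(3)$, and in \S2 we
describe the relevant cohomology $M_t$ by a local system on the base. In \S3
we show that for $t=-1/8$ the two factors, after a 3-isogeny, have
$j$-invariants with product $1728^2$. Neither factor descends to the $j$-line,
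but the two obstructions cancel and their tensor product does descend. This
splits $M_{-1/8}$ over $\Q$. In \S4 we identify $M^-$ by passing to the Galois
closure, which has group $A_4$. In \S5 we compute traces of Frobenius, and in
\S6 we identify the two Galois representations by Serre's method \cite{Ser},
using an analysis of the relevant number fields due to Li, Long and Yang
\cite{LLY}. In \S7 we show that $M_t=H^3(W_t)$, and we deduce that a certain
smooth intersection of two cubics over $\Q$ is also a rank two attractor.

Two further predictions of \cite{BKSZ} are not proved here. One is the
expression of the periods of $M^+$ by the periods and quasiperiods of $f$. The
other concerns their second candidate, $z=-1/432$ in the mirror family of the
weighted complete intersection of type $(4,3)$, to which our descent does not
apply.

\section{A fibre product of elliptic surfaces}

For a local system $\CG$ of rank $r$ on a dense open subset of $\PP^1$, with
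inclusion $j$ into $\PP^1$, we write
\[
H(\CG)=H^1(\PP^1,j_*\CG).
\]
This space does not change when the open subset is shrunk. If $\CG$ is
self-dual and has no nonzero global section, the Euler characteristic formula
gives
\begin{equation}\label{e:dim}
\dim H(\CG)=\sum_{P\in\PP^1}\big(r-\dim\CG^{I_P}\big)-2r,
\end{equation}
where $I_P$ is the local monodromy group at $P$. All our local systems come
from families of varieties. With rational coefficients, $H(\CG)$ is then a
polarizable pure Hodge structure \cite{Zuc}. If the family is defined over
$\Q$, then $H(\CG)\otimes\Q_l$ is a representation of $\Gal(\overline\Q/\Q)$.

Consider the elliptic surface
\begin{equation}\label{e:A}
A_x:\quad Y^2+3XY+xY=X^3,\qquad \omega_x=\frac{dX}{2Y+3X+x}.
\end{equation}
It has $c_4=9(9-8x)$ and $\Delta=27x^3(1-x)$, so its singular fibres at
$x=0,1,\infty$ have types $I_3$, $I_1$, $IV^*$. Put
$F(x)={}_2F_1(\frac13,\frac23;1;x)$. As is classical, the periods of $\omega_x$
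over the cycles vanishing at $0$ and at $1$ are nonzero constant multiples of
$F(x)$ and $F(1-x)$, respectively.

The functions
\[
u_1=-\frac{Y}{3X},\qquad u_2=-\frac{x}{3X},\qquad u_3=\frac{X^2}{3Y}
\]
identify $A_x$ birationally with the curve $u_1+u_2+u_3=1$,
$u_1u_2u_3=x/27$. Hence $U_t$ is birational to the total space of the family
$A_x\times A_{t/x}$ over the $x$-line. For $t\ne0,1$ we define
\[
\CF_t=H^1(A_x)\otimes H^1(A_{t/x}),\qquad M_t=H(\CF_t),\qquad
\Omega=\omega_x\wedge\omega_{t/x}\wedge\frac{dx}{x}.
\]
Here $\CF_t$ is a local system on the complement of $\{0,1,t,\infty\}$ in the
$x$-line.

We shall also use the cover $x=s^3$. Let $\widetilde\CF_t$ be the pullback of
$\CF_t$ to the $s$-line and let $\widetilde M_t=H(\widetilde\CF_t)$. The group
$\mu_3$ acts on $\widetilde M_t$ with invariants $M_t$. We denote the
complementary summand by $N_t$, so that
\begin{equation}\label{e:MN}
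\widetilde M_t=M_t\oplus N_t.
\end{equation}

\begin{prop}\label{p:basic}
Let $t\neq0,1$.
\begin{itemize}
\item[(i)] The spaces $M_t$ and $N_t$ both have dimension $4$.
\item[(ii)] The Hodge numbers of $M_t$ are $(1,1,1,1)$, and $M_t^{3,0}$ is
spanned by $\Omega$. The Hodge structure $N_t$ has only the types $(2,1)$ and
$(1,2)$.
\item[(iii)] As $t$ varies, the spaces $M_t\otimes\C$ form an irreducible local
system on $\PP^1\smallsetminus\{0,1,\infty\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) At $x=0$ and $x=\infty$, one factor of $\CF_t$ has unipotent monodromy and
the other has as eigenvalues the primitive cube roots of unity. So there are no
local invariants at these points. At $x=1$ and $x=t$ the local invariants have
dimension 2. By \eqref{e:dim}, $\dim M_t=4+4+2+2-8=4$.

On the $s$-line, $A_{s^3}$ has a fibre $I_9$ at $0$ and fibres $I_1$ at
$s^3=1$, while $A_{t/s^3}$ has a fibre $I_9$ at $\infty$ and fibres $I_1$ at
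$s^3=t$. There are no other singular fibres. Each of these eight points
contributes 2 to \eqref{e:dim}. There is no global section, because the
vanishing cycles of $A_{s^3}$ at $0$ and $1$ are independent. Hence
$\dim\widetilde M_t=8$.

(ii) Let $Y_t$ be the fibre product over the $s$-line of the minimal models of
these two rational elliptic surfaces. Their singular fibres lie over disjoint
sets, so $Y_t$ is smooth, and its canonical bundle is trivial \cite{Sch}. As
sections of the Hodge bundles, $\omega_{s^3}$ and $\omega_{t/s^3}$ vanish only
at $s=\infty$ and $s=0$, respectively, and there to order one. These zeros
cancel the poles of $ds/s$. So $\Omega$ spans $H^{3,0}(Y_t)$.

Let $Y_t^\circ$ be the complement of the singular fibres. By the Leray spectral
sequence, $\widetilde M_t$ is the part of weight 3 of $H^3(Y_t^\circ)$, which
is the image of $H^3(Y_t)$. The kernel of $H^3(Y_t)\to\widetilde M_t$ is
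supported on divisors, so it has types $(2,1)$ and $(1,2)$. Thus
$\widetilde M_t^{3,0}=\C\,\Omega$. Since $\Omega$ is invariant under $\mu_3$,
(ii) follows.

(iii) Let $|t|<r<1$. Over the circle $|x|=r$, take the product of the cycle of
$A_x$ vanishing at $x=0$ and the cycle of $A_{t/x}$ vanishing at $x=\infty$.
The integral of $\Omega$ over this 3-cycle is a nonzero constant multiple of
\[
\frac1{2\pi i}\oint_{|x|=r}F(x)F(t/x)\,\frac{dx}{x},
\]
which is the series \eqref{e:period}. The hypergeometric equation of this
series is irreducible of order 4, since no upper parameter is congruent to a
lower parameter modulo $\Z$ \cite{BH}. As $\dim M_t=4$, this proves (iii).
\end{proof}

\section{Descent along a map of degree four}

From now on we write $\CF$, $M$, $\widetilde M$, $N$ for the above objects at
$t=-1/8$, and we put
\[
x'=-\frac1{8x},\qquad P(x)=1-20x-8x^2 .
\]
By V\'elu's formulas, the quotient of $A_x$ by the subgroup of order 3
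generated by $(0,0)$ has $c_4=81(1+8x)$ and $c_6=-729P(x)$. So it is the curve
\[
B_x:\quad Y^2=X^3-27(1+8x)X+54P(x).
\]
The isogeny is defined over $\Q(x)$, and it pulls $dX/Y$ back to a constant
multiple of $\omega_x$. In particular $\CF\cong H^1(B_x)\otimes H^1(B_{x'})$.

We have the identity
\begin{equation}\label{e:id}
(1+8x)^3-P(x)^2=64x(1-x)^3 .
\end{equation}
Define a map $\pi$ of degree 4 from the $x$-line to a $k$-line by
\begin{equation}\label{e:k}
k=\pi(x)=\frac{(1+8x)^3}{P(x)^2},\qquad\text{so that}\qquad
k-1=\frac{64x(1-x)^3}{P(x)^2}.
\end{equation}
Thus $k=j/(j-1728)$, where $j$ is the $j$-invariant of $B_x$. This is the
classical map $X_0(3)\to X(1)$, which also underlies Goursat's quartic
transformation of ${}_2F_1$. From
\begin{equation}\label{e:prime}
1+8x'=\frac{x-1}{x},\qquad P(x')=-\frac{P(x)}{8x^2}
\end{equation}
we obtain the relation that distinguishes the point $t=-1/8$:
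\begin{equation}\label{e:key}
\pi(x')=1-\pi(x).
\end{equation}

Over the $k$-line, consider the elliptic curves
\begin{align*}
C_k&:\quad Y^2=X^3-3kX+2k,\\
D_k&:\quad 2k(k-1)\,Y^2=X^3-3(1-k)X+2(1-k),
\end{align*}
with the differentials $\omega_C=dX/Y$ and $\omega_D=dX/Y$. The discriminant of
$C_k$ is $1728k^2(k-1)$, and $D_k$ is the quadratic twist of $C_{1-k}$ by
$2k(k-1)$. Put
\[
\CL=H^1(C_k)\otimes H^1(D_k).
\]
This is a local system on $\PP^1\smallsetminus\{0,1,\infty\}$.

\begin{lemma}\label{l:descent}
On a dense open subset of the $x$-line there is an isomorphism
$\CF\cong\pi^*\CL$, both of variations of Hodge structure and of $l$-adic
sheaves over $\Q$. Under it, $\Omega$ is a nonzero constant multiple of
\[
\pi^*\Big(\omega_C\wedge\omega_D\wedge\frac{dk}{k(k-1)}\Big).
\]
\end{lemma}

\begin{proof}
Let $d(x)=3P(x)/(1+8x)$ and $k=\pi(x)$. Then
\[
3k\,d(x)^2=27(1+8x),\qquad 2k\,d(x)^3=54P(x).
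\]
So $B_x$ is the quadratic twist of $C_k$ by $d(x)$. By \eqref{e:key}, $B_{x'}$
is the twist of $C_{1-k}$ by $d(x')$, and hence it is the twist of $D_k$ by
$2k(k-1)d(x')$. By \eqref{e:prime} we have $d(x')=3P(x)/(8x(1-x))$. Together
with \eqref{e:k}, this gives
\[
2k(k-1)\,d(x)\,d(x')=e(x)^2,\qquad e(x)=\frac{12(1-x)(1+8x)}{P(x)}.
\]
Therefore $B_x$ and $B_{x'}$ are the twists of $C_k$ and $D_k$ by one and the
same quadratic extension of $\Q(x)$. The twist cancels in the tensor product,
and we get the isomorphism.

Twisting by $d$ multiplies the differential $dX/Y$ by $d^{-1/2}$. So the product
of the differentials of $B_x$ and $B_{x'}$ corresponds to
$\pm e(x)^{-1}\omega_C\wedge\omega_D$. Logarithmic differentiation of
\eqref{e:k} gives
\[
\frac{dk}{k}=\frac{64(1-x)^2}{(1+8x)P(x)}\,dx,\qquad\text{and hence}\qquad
\frac{dk}{k(k-1)}=\frac{12}{e(x)}\,\frac{dx}{x}.
\]
This proves the second assertion.
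\end{proof}

Write $\pi_*\Q=\Q\oplus\CS$ away from the branch points, where $\CS$ is the
kernel of the trace. Then $\pi_*\CF\cong\CL\oplus(\CL\otimes\CS)$. As $\pi$ is
finite, it follows that
\begin{equation}\label{e:split}
M=M^+\oplus M^-,\qquad M^+=H(\CL),\qquad M^-=H(\CL\otimes\CS).
\end{equation}
The projector onto $M^+$ is $\frac14\pi^*\pi_*$. It is a morphism of Hodge
structures, and on $M\otimes\Q_l$ it commutes with $\Gal(\overline\Q/\Q)$.

\begin{theorem}\label{t:split}
The spaces $M^+$ and $M^-$ have dimension $2$. The first has Hodge types
$(3,0)$, $(0,3)$ and the second has types $(2,1)$, $(1,2)$.
\end{theorem}

\begin{proof}
The singular fibres of the two surfaces are as follows.
\begin{center}
\begin{tabular}{c|ccc}
$k$ & $0$ & $1$ & $\infty$\\
\hline
$C_k$ & $II$ & $I_1$ & $III^*$\\
$D_k$ & $I_1^*$ & $IV^*$ & $III^*$
\end{tabular}
\end{center}
At $k=0$ and $k=1$, the eigenvalues of the monodromy of $\CL$ are primitive
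cube roots of unity. At $k=\infty$ the monodromy has finite order and
eigenvalues $1,1,-1,-1$. By \eqref{e:dim}, $\dim M^+=4+4+2-8=2$, and so
$\dim M^-=2$. By Lemma \ref{l:descent} the class of $\Omega$ is fixed by
$\frac14\pi^*\pi_*$. Hence $M^+\otimes\C$ contains $M^{3,0}$ and its complex
conjugate. Now apply Proposition \ref{p:basic}(ii).
\end{proof}

\section{The Hodge structure of $M^-$}

\begin{lemma}\label{l:A4}
There is an isomorphism of Hodge structures $N\cong M^-\oplus M^-$.
\end{lemma}

\begin{proof}
The map $s\mapsto\pi(s^3)$ has degree 12. By \eqref{e:k}, all its ramification
indices over $k=0,1,\infty$ are equal to $3,3,2$, respectively. By the
Riemann--Hurwitz formula there is no other ramification. Since the source is
simply connected, this map is the universal cover of the spherical orbifold of
signature $(3,3,2)$. So it is Galois over $\C$, with group $A_4$.

The local system $\CS$ corresponds to the 3-dimensional irreducible
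representation of $A_4$, which occurs three times in the regular
representation. Hence $M^+\oplus(M^-)^{3}$ is a direct summand of
$\widetilde M$. Both have dimension 8, so they are equal. We conclude by
comparing with \eqref{e:MN} and \eqref{e:split}, since polarizable Hodge
structures are semisimple.
\end{proof}

\begin{rem}
On the $s$-line, the singular fibres of each factor lie over the vertices of a
tetrahedron. For $t=-1/8$ the two tetrahedra are dual to each other, and $A_4$
is their common group of rotations.
\end{rem}

The Hodge structure $N_t$ can be determined for every $t$.

\begin{prop}\label{p:N}
For $t\ne0,1$ we have $N_t\cong H^1(A_{1/t},\Q)(-1)^{2}$ as Hodge structures.
\end{prop}

\begin{proof}
Let $\chi$ be the character by which $\mu_3$ acts on $ds$, and let $K_t$ be the
$\chi$-eigenspace of $H^1(\Gm,j_*\widetilde\CF_t)\otimes\C$. The spaces $K_t$
form a local system in $t$, which contains the rank 2 local system
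$N_t^\chi$. The quotient embeds in the $\chi$-eigenspace of the local
coinvariants of $\widetilde\CF_t$ at $s=0$ and $s=\infty$. At each of these two
points the coinvariants have dimension 2, and $\mu_3$ acts on them by its two
nontrivial characters. Thus every constituent of $K_t/N_t^\chi$ has rank one.

The form $\eta=\omega_x\wedge\omega_{t/x}\wedge ds$ is regular on the part of
$Y_t$ over $\Gm$, and it defines a class in $K_t$. Let $t>1$ be real. Over the
segment $1\le s\le t^{1/3}$, take the product of the cycle of $A_x$ vanishing
at $x=1$ and the cycle of $A_{t/x}$ vanishing at $x=t$. This is a closed
3-cycle. Up to a nonzero constant, the period of $\eta$ over it is
\[
I(t)=\int_1^t x^{1/3}F(1-x)\,F(1-t/x)\,\frac{dx}{x}.
\]
We claim that
\begin{equation}\label{e:I}
t\,I'(t)=t^{-1/3}F(1-1/t).
\end{equation}
For a function $h$ on $[1,\infty)$ and large $\operatorname{Re}\sigma$, put
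$\hat h(\sigma)=\int_1^\infty h(x)x^{-\sigma-1}dx$. By the standard beta
integrals for ${}_2F_1$, the transforms of $F(1-x)$ and of $F(1-1/x)$ are
\[
\frac{\Gamma(\sigma+\frac13)\Gamma(\sigma+\frac23)}{\Gamma(\sigma+1)^2}
\qquad\text{and}\qquad
\frac{\Gamma(\sigma)^2}{\Gamma(\sigma+\frac13)\Gamma(\sigma+\frac23)}.
\]
The function $I$ is a multiplicative convolution and $I(1)=0$. So the transform
of the left side of \eqref{e:I} is
\[
\sigma\cdot
\frac{\Gamma(\sigma)\Gamma(\sigma+\frac13)}{\Gamma(\sigma+\frac23)^2}\cdot
\frac{\Gamma(\sigma+\frac13)\Gamma(\sigma+\frac23)}{\Gamma(\sigma+1)^2}
=\frac{\Gamma(\sigma+\frac13)^2}{\Gamma(\sigma+\frac23)\Gamma(\sigma+1)}.
\]
This is also the transform of the right side, and the claim follows.

The left side of \eqref{e:I} is a period of the Gauss--Manin derivative of
$\eta$. So its analytic continuations span a subquotient of the dual of the
local system $K_t$. By \eqref{e:I}, this subquotient is the twist of
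$H_1(A_{1/t},\C)$ by $t^{-1/3}$, which is irreducible of rank 2. It must
therefore be the dual of $N_t^\chi$.

Now pull back by $t=r^3$, which kills the twist. Then $N_t^\chi$ and its complex
conjugate are both isomorphic to $H^1(A_{1/t},\C)$. Let $T$ be the space of
homomorphisms of rational local systems from $H^1(A_{1/t},\Q)$ to $N_t$ on the
$r$-line. It has dimension 2. By the theorem of the fixed part, $T$ is a Hodge
structure of weight 2, and evaluation
\[
T\otimes H^1(A_{1/t},\Q)\longrightarrow N_t
\]
is an isomorphism of Hodge structures for every $t$. Since $N_t$ has only the
types $(2,1)$ and $(1,2)$, the Hodge structure $T$ has type $(1,1)$.
\end{proof}

\begin{cor}\label{c:minus}
We have $M^-\cong H^1(E,\Q)(-1)$.
\end{cor}

\begin{proof}
Lemma \ref{l:A4} and Proposition \ref{p:N} give $M^-\cong H^1(A_{-8},\Q)(-1)$.
The curves $B_x$ and $A_{1-x}$ have the same $j$-invariant
$27(1+8x)^3/(x(1-x)^3)$. Hence $A_{-8}$ is isogenous over $\C$ to $A_9=E$.
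\end{proof}

\section{The $l$-adic representations attached to $M^+$ and $M^-$}

Denote by $\rho_l^\pm$ the representation of $\Gal(\overline\Q/\Q)$ on
$M^\pm\otimes\Q_l$. For a prime $p\ge5$, let $\phi$ be the quadratic character
of $\F_p$, with $\phi(0)=0$. Put
\begin{align*}
a(x)&=-\sum_{X\in\F_p}\phi\big(4X^3+(3X+x)^2\big)=p+1-\#A_x(\F_p),\\
c(k)&=-\sum_{X\in\F_p}\phi\big(X^3-3kX+2k\big)=p+1-\#C_k(\F_p).
\end{align*}

\begin{prop}\label{p:trace}
Let $p\nmid 6l$. Then $\rho_l^+$ and $\rho_l^-$ are unramified at $p$, they
have determinant $p^3$ at $\Frob_p$, and
\begin{align}
\Tr\,\rho_l^+(\Frob_p)+\Tr\,\rho_l^-(\Frob_p)
&=-\sum_{x\in\F_p^\times}a(x)\,a\Big(-\frac1{8x}\Big),\label{e:tr1}\\
\Tr\,\rho_l^+(\Frob_p)+p\big(1+\phi(-1)\big)
&=-\sum_{k\in\F_p\smallsetminus\{0,1\}}\phi\big(2k(k-1)\big)c(k)c(1-k).
\label{e:tr2}
\end{align}
\end{prop}

\begin{proof}
The sections $0,1,-1/8,\infty$ of $\PP^1$ are disjoint over $\Z[1/6l]$, and
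$\CF$ is lisse on their complement. Likewise $\CL$ is lisse on the complement
of $0,1,\infty$. Both sheaves are tamely ramified along these sections, because
the generic characteristic is zero. Hence the formation of $j_*$ commutes with
reduction modulo $p$, and the cohomology is unramified at $p$.

The Weil pairings give nondegenerate symmetric pairings on $\CL$ and on
$\CL\otimes\CS$ with values in $\Q_l(-2)$. By Poincar\'e duality, each of
$M^\pm\otimes\Q_l$ carries a nondegenerate alternating pairing with values in
$\Q_l(-3)$. This gives the determinants.

The sheaves $j_*\CF$ and $j_*\CL$ have no $H^0$ or $H^2$. So in each case the
trace of $\Frob_p$ on $H^1$ is minus the sum of its traces on the stalks at
the points of $\PP^1(\F_p)$. The stalks of $j_*\CF$ at $0$ and $\infty$ vanish.
At every other point one of the two factors is smooth and the other is smooth
or nodal, so the trace is $a(x)a(x')$. This proves \eqref{e:tr1}.

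The stalks of $j_*\CL$ at $0$ and $1$ vanish, and the other finite points give
the right side of \eqref{e:tr2}. It remains to show that the trace at $\infty$
is $p(1+\phi(-1))$. Work over the local field $\F_p((1/k))$. After adjoining
$k^{1/4}$, the curve $C_k$ and the curve
\[
C':\quad Y^2=X^3-3kX
\]
acquire good reduction, with the same special fibre and the same descent data.
So they have the same local Galois representation. In this field $k(k-1)$ is a
square and $(k-1)/k$ is a fourth power. The same argument then shows that $D_k$
has the same local representation as $Y^2=X^3+12kX$, and this curve is
2-isogenous to $C'$.

Hence the stalk of $j_*\CL$ at $\infty$ is the commutant of inertia in
$\operatorname{End}H^1(C')$, twisted by $\Q_l(-1)$. Inertia acts through the
group generated by the automorphism $[i]$ of $C'$, so the commutant is spanned
by $1$ and $[i]$. Frobenius fixes $1$ and multiplies $[i]$ by $\phi(-1)$. This
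gives the required trace.
\end{proof}

We need these formulas at four primes. The values of $a$ and $c$ are listed
below.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$p$ & $a(1),a(2),\dots,a(p-1)$\\
\hline
$5$ & $-1,-3,0,3$\\
$7$ & $1,-1,2,-4,2,-1$\\
$13$ & $1,-4,2,-1,-4,5,2,5,-4,-1,2,-4$\\
$19$ & $1,2,-1,-4,-4,5,-7,2,2,8,2,2,-7,5,-4,-4,-1,2$\\
\hline\hline
$p$ & $c(2),c(3),\dots,c(p-1)$\\
\hline
$5$ & $-2,-3,1$\\
$7$ & $-2,4,3,2,1$\\
$13$ & $2,0,5,1,-2,6,-4,4,1,-3,2$\\
$19$ & $4,-3,-4,-2,-2,8,0,1,-2,-5,-6,-5,-4,-7,-1,6,4$\\
\hline
\end{tabular}

\smallskip
(Table 1)
\end{center}

\noindent Substituting them in \eqref{e:tr1} and \eqref{e:tr2}, we find the
following traces of $\Frob_p$.

\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
$p$ & $5$ & $7$ & $13$ & $19$\\
\hline
$\rho_l^+\oplus\rho_l^-$ & $18$ & $22$ & $-32$ & $-68$\\
$\rho_l^+$ & $3$ & $29$ & $20$ & $-106$\\
$\rho_l^-$ & $15$ & $-7$ & $-52$ & $38$\\
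$\rho_l^-(1)$ & $3$ & $-1$ & $-4$ & $2$\\
\hline
\end{tabular}

\smallskip
(Table 2)
\end{center}

\section{Comparison with the representations attached to two newforms of
level $54$}

We use the following form of Serre's method; see \cite{Ser} and
\cite[Theorem 6.1 and its proof]{LLY}.

\begin{theorem}[Serre]\label{t:serre}
Let $\rho_1,\rho_2:\Gal(\overline\Q/\Q)\to\GL_2(\Z_2)$ be continuous, with the
same determinant and the same reduction modulo $2$. Assume that this reduction
is surjective, and let $K$ be the field that it cuts out. If $\rho_1$ and
$\rho_2$ are not isomorphic over $\Q_2$, then there is a Galois extension
$K'/\Q$ containing $K$ with the following properties.
\begin{itemize}
\item[(1)] It is unramified wherever $\rho_1$ and $\rho_2$ both are.
\item[(2)] Its group is $S_4\times\{\pm1\}$, $S_4$ or $S_3\times\{\pm1\}$.
\item[(3)] The traces of $\rho_1$ and $\rho_2$ differ at every element whose
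image in $\Gal(K'/\Q)$ has order at least $4$.
\end{itemize}
\end{theorem}

The next criterion is implicit in \cite[\S6]{LLY}, where it is applied to forms
of weight 3 and level 27. We take the lists of number fields from there and
recall the argument.

\begin{prop}\label{p:crit}
Let $\rho_1,\rho_2:\Gal(\overline\Q/\Q)\to\GL_2(\Q_2)$ be continuous and
unramified outside $2$ and $3$, with the same determinant. Suppose that their
traces at $\Frob_p$ agree for $p=5,7,13,19$, and that these traces are odd for
$p=5,7$ and even for $p=13$. Then $\rho_1\cong\rho_2$.
\end{prop}

\begin{proof}
Choose stable lattices. In each reduction modulo 2, the elements $\Frob_5$ and
$\Frob_7$ have order 3, while $\Frob_{13}$ does not. The only cyclic cubic field
unramified outside 2 and 3 is $\Q(\zeta_9)^+$, and 13 is inert in it. So both
reductions have image $\GL_2(\F_2)\cong S_3$.

The prime 5 is inert in $\Q(\sqrt{\pm2})$ and $\Q(\sqrt{\pm3})$, and 7 is inert
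in $\Q(\sqrt{-1})$ and $\Q(\sqrt6)$. So the quadratic subfield of each residual
field is $\Q(\sqrt{-6})$. There is exactly one $S_3$-field $K$ which is
unramified outside 2 and 3 and contains $\Q(\sqrt{-6})$, namely the splitting
field of $T^3+3T-2$ \cite[Lemma 6.1]{LLY}. All automorphisms of $S_3$ are inner,
so after a conjugation the two reductions are equal.

Suppose that $\rho_1\not\cong\rho_2$, and let $K'$ be as in Theorem
\ref{t:serre}. If its group is $S_3\times\{\pm1\}$, then $K'$ is the compositum
of $K$ with one of the six quadratic fields just excluded. Then $\Frob_5$ or
$\Frob_7$ has order 6, which contradicts (3).

Otherwise $K'$ contains an $S_4$-field which contains $K$ and is unramified
outside 2 and 3. By \cite[\S6]{LLY} there are three such fields, the splitting
fields of
\[
T^4-4T-3,\qquad T^4-8T+6,\qquad T^4-12T^2-16T+12 .
\]
The first two polynomials are irreducible modulo 13, and the third is
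irreducible modulo 19. So $\Frob_{13}$ or $\Frob_{19}$ has order 4, which again
contradicts (3).
\end{proof}

\begin{theorem}\label{t:mod}
For every prime $l$ we have $\rho_l^+\cong\rho_{f,l}$ and
$\rho_l^-\cong\rho_{g,l}(-1)$.
\end{theorem}

\begin{proof}
The form $f$ is the newform 54.4.a.c of \cite{LMFDB}. Its coefficients at
$p=5,7,13,19$ are $3,29,20,-106$. Since $E=A_9$, the coefficients of $g$ at
these primes are the values $a(9)$ in Table 1, namely $3,-1,-4,2$. By Table 2
and Proposition \ref{p:trace}, we may apply Proposition \ref{p:crit} to the
pairs $(\rho_2^+,\rho_{f,2})$ and $(\rho_2^-(1),\rho_{g,2})$. This proves the
theorem for $l=2$.

The traces in Proposition \ref{p:trace} do not depend on $l$. So for every $l$
the asserted isomorphisms hold after semisimplification, by the Chebotarev
density theorem. The representations $\rho_{f,l}$ and $\rho_{g,l}$ are
irreducible \cite{Rib}, and the theorem follows.
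\end{proof}

\section{The mirror family and an intersection of two cubics over $\Q$}

It remains to relate $M_t$ to the threefolds $W_t$. A birational map at the
single point $t=-1/8$ would not suffice, since it gives no information about
$M^-$. We therefore argue in the family.

\begin{prop}\label{p:mirror}
Let $(W_t)_{t\in S}$ be a mirror family. Then $H^3(W_t)\cong M_t$ on all of
$S$, compatibly as variations of Hodge structure and as $l$-adic sheaves over
$\Q$.
\end{prop}

\begin{proof}
The generic fibre $W_t$ is birational over $\Q(t)$ to $Y_t/\mu_3$. Over a dense
open subscheme of $S$, the graph of the rational map $Y_t\dashrightarrow W_t$
induces a morphism
\[
H^3(W_t)\longrightarrow H^3(Y_t)\longrightarrow\widetilde M_t
\longrightarrow M_t
\]
of variations of Hodge structure and of $l$-adic sheaves over $\Q$. The form
$\Omega$ is invariant under $\mu_3$, and quotient singularities are rational.
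So $\Omega$ comes from a holomorphic form on $W_t$, and the morphism is nonzero.
It is surjective by Proposition \ref{p:basic}(iii). Both sides have rank 4, so
it is an isomorphism.

An isomorphism between two local systems on a dense open subset of a smooth
curve extends uniquely to the whole curve. The extension is defined over $\Q$
by uniqueness, and it respects the Hodge filtrations by continuity.
\end{proof}

Theorem \ref{main} now follows from Proposition \ref{p:mirror}, Theorem
\ref{t:split}, Corollary \ref{c:minus} and Theorem \ref{t:mod}.

Finally, consider the complete intersection $V\subset\PP^5$ given by
\[
x_1^3+x_2^3+x_3^3=3y_1y_2y_3,\qquad y_1^3+y_2^3+y_3^3=-6x_1x_2x_3 .
\]
Over $\C$, it is the member with $\psi^2=-2$ of the family
\[
x_1^3+x_2^3+x_3^3=3\psi\,y_1y_2y_3,\qquad
y_1^3+y_2^3+y_3^3=3\psi\,x_1x_2x_3
\]
of \cite{LT}. It is smooth, because $\psi^6\ne0,1$.

\begin{cor}
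The Calabi--Yau threefold $V$ is a rank two attractor.
\end{cor}

\begin{proof}
Let $Z$ be a smooth projective model of $U_{-1/8}$ which contains the family
$A_x\times A_{x'}$, $x\ne0,1,-1/8,\infty$, as an open subset. As in the proof of
Proposition \ref{p:basic}, $M$ is a quotient of $H^3(Z,\Q)$. By semisimplicity
and Theorem \ref{t:split}, $H^3(Z,\Q)$ contains a Hodge substructure of
dimension 2 with types $(3,0)$ and $(0,3)$.

The functions
\[
u_i=\frac{x_i^3}{3y_1y_2y_3},\qquad v_i=-\frac{y_i^3}{6x_1x_2x_3}
\]
satisfy \eqref{e:U} with $z=-1/5832$, and they define a dominant rational map
$V\dashrightarrow Z$. Its graph induces a morphism of Hodge structures
$H^3(Z,\Q)\to H^3(V,\Q)$ which is injective on holomorphic forms. Since
$h^{3,0}(V)=1$, the image of the above substructure spans
$H^{3,0}(V)\oplus H^{0,3}(V)$.
\end{proof}

\end{document}
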